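\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Which circle diffeomorphisms with breaks have an absolutely continuous linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all irrational rotation numbers and all sizes of breaks for which a piecewise $C^2$, or a piecewise linear, circle map with breaks on pairwise distinct trajectories can have an absolutely continuous invariant measure. Piecewise linear examples with four breaks exist for every rotation number, including the golden mean. This disproves a published singularity theorem for bounded type. For unbounded type, the only condition is that the sizes have product one, with at least three breaks in the piecewise linear case. Two breaks are possible in the class $C^2$ but, for almost every rotation number, not in $C^{2+\eps}$. We also give a necessary and sufficient condition for absolute continuity that applies to every map of the Denjoy class.
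\end{abstract}

\section{Introduction}

Let $T$ be an orientation-preserving homeomorphism of $\T^1=\R/\Z$ with irrational rotation number $\rho$, and let $\mu$ be its unique invariant probability measure. We say that $T$ is of the \emph{Denjoy class} if it is absolutely continuous and $\log T'$ agrees a.e.\ with a function of bounded variation. Denjoy's theorem then gives a homeomorphism $\phi$ such that
$$
\phi\circ T\circ\phi^{-1}=R,\qquad R(x)=x+\rho,
$$
and $\phi$ carries $\mu$ to the Lebesgue measure $\ell$. Thus $\mu$ is absolutely continuous exactly when $\phi$ is. For diffeomorphisms, the regularity of $\phi$ is the subject of \cite{H,KO,SK}.

A \emph{break} is a point $\xi$ at which the \emph{jump} $s=\log T'(\xi+0)-\log T'(\xi-0)$ is non-zero; its size is $e^{-s}$. For piecewise smooth maps, one break makes $\mu$ singular \cite{DK}, and so does any collection of breaks whose jumps have non-zero sum \cite{DMS,AM}.

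Suppose now that the jumps add up to zero and that the breaks lie on pairwise distinct trajectories. Herman \cite{H} proved singularity for piecewise linear maps with two breaks. For bounded type, Liousse \cite{L} proved it for generic piecewise linear maps. Dzhalilov and Liousse \cite{DL} proved it for bounded type and two breaks, and indicated an extension to more breaks under a restriction on their sizes. For two breaks, smoothness $C^{2+\eps}$ and any $\rho$, singularity is known for almost every value of the $\mu$-distance between the breaks \cite{DMDA}. Adouani and Marzougui \cite[Theorem~B and Corollary~1.5]{AM} assert singularity for bounded type with no restriction on the sizes; see also the restatements in \cite{AM2} and \cite[Theorem~2.1]{GMM}. In the opposite direction, Teplinsky \cite{T} found a piecewise linear map with four breaks, of sizes $a,a,a^{-1},a^{-1}$, and absolutely continuous $\mu$. He requires the partial quotients of $\rho$ to increase and to have summable reciprocals.

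In this paper we settle the existence question for all $\rho$ and all jumps of zero sum (Theorem~\ref{th:main}). For unbounded type, piecewise $C^2$ examples always exist, and piecewise linear ones exist exactly when there are at least three breaks. For bounded type, examples exist exactly when any two breaks can be separated by a group of breaks whose jumps add up to zero. Teplinsky's four sizes have this property. So they occur for \emph{every} irrational $\rho$, and the bounded type assertion of \cite{AM,AM2} is false as stated. The counterexample is elementary and needs only the first case of Lemma~\ref{lem:move}. Theorem~\ref{th:two} shows that, for almost every $\rho$, the smoothness $C^2$ is the threshold for two breaks. Theorem~\ref{th:crit} decides whether a given map of the Denjoy class has absolutely continuous $\mu$. For piecewise linear maps it is explicit in terms of $\rho$, the jumps, and the $\mu$-distances between the breaks.

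Our approach is through the cohomological equation over $R$, and several ideas come from its literature. Conze and Marco \cite{CM} give sufficient conditions for the difference of the indicators of an arc and of its translate to be an $L^2$ coboundary; to our knowledge, coboundaries of this shape go back to Merrill \cite{M}. Guenais and Parreau \cite{GP} treat the circle-valued equation for step functions, with conditions that are also necessary when no proper partial sum of the jumps is an integer. The second case of Lemma~\ref{lem:move} follows the pattern of their conditions. Lemma~\ref{lem:two} combines a smoothing similar to theirs with successive conjugations in the manner of \cite{AK}. Our criterion is modelled on Kakutani's theorem on product measures \cite{Ka}.

Section~2 contains the examples and the statements of the theorems. Section~3 proves the criterion, derives the non-existence statements from it, and ends with some remarks.

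\section{Construction}

Let $\rho=[a_1,a_2,\dots]$ have convergents $p_n/q_n$. Put $\theta_n=q_n\rho-p_n$ and $\Delta_n=|\theta_n|$, and write $\|x\|$ for the distance from $x$ to $\Z$. We use the standard facts
$$
q_{n+2}\ge2q_n,\qquad \tfrac12<q_{n+1}\Delta_n<1,\qquad \|k\rho\|\ge\Delta_n\quad(0<|k|<q_{n+1}).
$$
The points $i\rho$, $0\le i<q_n$, cut the circle into arcs of lengths between $1/(2q_n)$ and $2/q_n$. The number $\rho$ is of unbounded type if and only if $\liminf q_n\Delta_n=0$. If $g$ has zero mean, the Denjoy--Koksma inequality bounds both $\sum_{i<q_n}g(x+i\rho)$ and $\sum_{i<q_n}g(x+i/q_n)$ in modulus by $\Var g$. We write $\e(x)=e^{2\pi ix}$ and $S(x)=\frac12-\{x\}$.

Fix non-zero real numbers $s_1,\dots,s_m$. We say that $T$ \emph{realizes} $(\rho;s_1,\dots,s_m)$ if it has rotation number $\rho$, it has exactly $m$ breaks, these have jumps $s_j$ and lie on pairwise distinct trajectories, and $\mu\ll\ell$. Piecewise smoothness always means smoothness on the closed arcs between the breaks, with $T'>0$. A set $\Gamma\subset\{1,\dots,m\}$ is \emph{balanced} if $\sum_{j\in\Gamma}s_j=0$. It \emph{separates} two indices if it contains exactly one of them.

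Each example will come from a sequence of bounded functions $u_i$ with
\begin{equation}\label{eq:cauchy}
\|e^{\pm u_{i+1}}-e^{\pm u_i}\|_{L^i}\le2^{-i}.
\end{equation}
Such a sequence converges in measure to a function $u$ with $e^{\pm u}\in L^p$ for all $p<\infty$. Put
\begin{equation}\label{eq:H}
H(x)=\int_0^xe^u\Big/\int_0^1e^u,\qquad T=H\circ R\circ H^{-1}.
\end{equation}
Then $H$ and $\phi=H^{-1}$ are absolutely continuous, and their derivatives lie in every $L^p$, $p<\infty$. The map $T$ is absolutely continuous, has rotation number $\rho$, and satisfies $\log T'\circ H=u\circ R-u$ a.e.

We begin with the piecewise linear examples. Assume $\sum s_j=0$. For a vector $\mathbf N=(N_1,\dots,N_m)$ of non-negative integers let
$$
u_{\mathbf N}(x)=-\sum_js_j\sum_{0<l\le N_j}S(x-l\rho).
$$
The inner sums telescope in $u_{\mathbf N}\circ R-u_{\mathbf N}$, so that
\begin{equation}\label{eq:telescope}
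u_{\mathbf N}(x+\rho)-u_{\mathbf N}(x)=\sum_js_jS(x-N_j\rho).
\end{equation}
The right side is a step function with jumps $s_j$ at the points $N_j\rho$.

\begin{lemma}\label{lem:move}
Let two indices be given, say $1$ and $2$. Suppose that a balanced set separates them, or that $m\ge3$ and $\rho$ is of unbounded type. Then for any $\mathbf N$, $i\ge1$ and $\eps>0$ there is $\mathbf N'$ such that
$$
N_1'-N_2'\ne N_1-N_2,\qquad \max_j\|(N_j'-N_j)\rho\|<\eps,\qquad \|e^{\pm u_{\mathbf N'}}-e^{\pm u_{\mathbf N}}\|_{L^i}<\eps .
$$
\end{lemma}

\begin{proof}
We take $N_j'=N_j+b_jq_n$, with fixed integers $b_j\ge0$, $b_1\ne b_2$, and $n$ large. The first two requirements then hold. Let $v=u_{\mathbf N'}-u_{\mathbf N}$. Since $u_{\mathbf N}$ is bounded, it suffices to make $\|e^{\pm v}-1\|_{L^i}$ small.

\underline{Case 1:} a balanced set $\Gamma$ separates the indices. Put $b_j=1$ on $\Gamma$ and $b_j=0$ elsewhere. The terms with $l\le q_n$ in $u_{\mathbf N'}$ cancel over $j\in\Gamma$, which leaves
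\begin{equation}\label{eq:v}
v(x)=-\sum_{j\in\Gamma}s_j\sum_{0<l\le N_j}\bigl(S(x-l\rho-\theta_n)-S(x-l\rho)\bigr).
\end{equation}
The number of terms does not depend on $n$. Each is bounded and tends to zero in measure as $n\to\infty$, which is enough.

\underline{Case 2:} $m\ge3$ and $q_n\Delta_n\to0$ along a subsequence. By Dirichlet's theorem there are integers $b_1\ge1$ and $b_3$ with $\sigma=b_1s_1+b_3s_3$ as small as we like. Put the other $b_j$ equal to zero, and then add a common integer to make all $b_j\ge0$. This preserves $\sum b_js_j=\sigma$ and $b_1\ne b_2$. Let $B=1+\max b_j$ and $q_n\ge\max N_j$.

The $j$th part of $v$ consists of $b_j$ blocks, each a sum of $S(x-l\rho)$ over $q_n$ consecutive values $l\le Bq_n$. By the Denjoy--Koksma inequality, $v$ is bounded uniformly in $n$. If $x$ is farther than $B\Delta_n$ from $q_n^{-1}\Z$, then $S(x-l\rho)=S(x-lp_n/q_n)+l\theta_n/q_n$. Each block then equals $S(q_nx)$ up to an error of at most $Bq_n\Delta_n$. So along the subsequence $|v|\le|\sigma|+o(1)$ outside a set of measure $2Bq_n\Delta_n\to0$. Hence $\limsup\|e^{\pm v}-1\|_{L^i}\le e^{|\sigma|}-1$.
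\end{proof}

\begin{proposition}\label{prop:PL}
Let $\sum s_j=0$. Suppose that any two indices are separated by a balanced set, or that $m\ge3$ and $\rho$ is of unbounded type. Then a piecewise linear map of the form \eqref{eq:H} realizes $(\rho;s_1,\dots,s_m)$.
\end{proposition}

\begin{proof}
List all triples $(j,j',k)$ with $j\ne j'$ and $k\in\Z$, and start from any $\mathbf N$. At step $i$ consider the $i$th triple. If $N_j-N_{j'}=k$, apply Lemma~\ref{lem:move} to $j,j'$; otherwise keep $\mathbf N$. Now $(N_j-N_{j'})\rho\ne k\rho$ on the circle, and we make all later moves so small that this inequality survives in the limit. We also require \eqref{eq:cauchy} for the successive functions $u_{\mathbf N}$.

The points $N_j\rho$ converge to points $\beta_j$ on pairwise distinct trajectories of $R$. Passing to the limit in \eqref{eq:telescope} gives $\log T'\circ H=\sum s_jS(\cdot-\beta_j)$ a.e. Thus $T$ is piecewise linear, with jumps $s_j$ at the points $H(\beta_j)$.
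\end{proof}

For the jumps $(s,-s,-s,s)$, the balanced sets $\{1,2\}$ and $\{1,3\}$ separate every pair of indices. Case~1 alone therefore gives a four-break example for every irrational $\rho$.

We turn to two breaks, with jumps $s$ and $-s$. Let $y_l=l\rho$. Call a pair $(H,N)$ \emph{admissible} if $N\ge1$, $H$ is a piecewise smooth circle homeomorphism fixing $0$, and the following hold.
\begin{itemize}
\item[(i)] The function $u=\log H'$ is $C^\infty$ on the closed arcs cut out by $y_1,\dots,y_N$. It has jump $s$ at each of these points and is constant near $y_N$ on each side.
\item[(ii)] The map $T=HRH^{-1}$ satisfies $\log T'=s\one_{[0,H(y_N))}+g$, where $g\in C^\infty(\T^1)$ is constant near $H(y_N)$.
\end{itemize}
These conditions make $u$ constant near $y_{N+1}$. An admissible pair with $N=1$ is given by any $u$ as in (i) that is constant near $y_2$ and has $\int e^u=1$.

\begin{lemma}\label{lem:two}
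Let $r\ge2$ be an integer with $\liminf q_n^{r-1}\Delta_n=0$. For any admissible $(H,N)$ and any $i$, there is an admissible $(\tilde H,\tilde N)$ with $\tilde N>N$ for which $\|(\tilde N-N)\rho\|$, $\|\tilde g-g\|_{C^{r-1}}$ and $\|e^{\pm\tilde u}-e^{\pm u}\|_{L^i}$ are arbitrarily small.
\end{lemma}

\begin{proof}
Take a small $\eps>0$, and then $n$ with $q=q_n>N$ and with $q^{r-1}\Delta_n$ very small in terms of $\eps$. All limits below are taken as $\eps\to0$ with such a choice of $n$. Put $\theta=\theta_n$, $w=\eps/q$ and $z_j=y_N+jp_n/q$. Then $y_{N+j}=z_j+j\theta/q$, and we may assume $|\theta|<w/8$.

Fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Let
$$
v(x)=s\,\zeta\bigl((x-z_j)/w\bigr)\quad\text{on }[y_{N+j},z_j+w],\quad1\le j\le q,
$$
and let $v=0$ elsewhere. Put $K(x)=\int_0^xe^v/\int_0^1e^v$, so that $K-\mathrm{id}=O(\eps)$. All but two of the jumps cancel in $v\circ R-v$, and
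$$
v\circ R-v=s\sgn(\theta)\one_I+\Lambda .
$$
Here $I$ is the short arc between $y_N$ and $y_{N+q}$, and near $z_j$
$$
\Lambda(x)=s\,\zeta\bigl((x-z_j+\theta/q)/w\bigr)-s\,\zeta\bigl((x-z_j)/w\bigr).
$$
The function $\Lambda$ is supported in the arcs $[z_j+3w/8,z_j+9w/8]$, so it vanishes near $I$ and near $y_0,\dots,y_N$. On those arcs $K$ is smooth, $|\log K'|\le C$, and for $d\ge1$ we have $|D^dK|\le C_dw^{1-d}$. For $d\ge0$ we have $|D^d\Lambda|\le C_d|\theta|q^{-1}w^{-d-1}$. Hence
\begin{equation}\label{eq:Lambda}
\|\Lambda\circ K^{-1}\|_{C^{r-1}}\le C(\eps)\,q^{r-1}|\theta|\to0 .
\end{equation}

Using fixed bump functions, choose a diffeomorphism $G$, tending to the identity in $C^\infty$, with $GK(y_l)=y_l$ for $0\le l\le N$. We take it to be a translation on fixed neighbourhoods of $y_0,\dots,y_{N+1}$. Put
$$
\tilde H=HGK,\qquad\tilde N=N+q,\qquad\tilde R=(GK)R(GK)^{-1}.
$$
Property (i) for $\tilde H$ is immediate. The function $\tilde u$ is uniformly bounded and tends to $u$ in measure, which gives the $L^i$ estimate.

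For $0\le l<N$, the map $\tilde R$ is a translation near $y_l$ and sends $y_l$ to $y_{l+1}$. It therefore coincides with $R$ near these points. With $\tilde I=GK(I)$ we have
$$
\log\tilde R'=s\sgn(\theta)\one_{\tilde I}+\tilde\Lambda,
$$
where $\tilde\Lambda$ is smooth and vanishes near $\tilde I$ and near $y_0,\dots,y_{N-1}$. By \eqref{eq:Lambda} and the choice of $G$, it tends to zero in $C^{r-1}$.

Since $\tilde T=H\tilde RH^{-1}$, the formula in (ii) holds for $\tilde T$ with
$$
(\tilde g-g)\circ H=\tilde\Lambda+(u\circ\tilde R-u\circ R).
$$
The bracket vanishes near $y_0,\dots,y_{N-1}$, where $\tilde R=R$. It also vanishes on a fixed neighbourhood of $y_N$, because $u$ is constant near $y_{N+1}$. Outside that neighbourhood $\tilde R\to R$ in $C^r$, and $\tilde R(x)$ and $R(x)$ always lie in the same arc of smoothness of $u$. So the right side is smooth, vanishes near $\tilde I$ and near all breaks of $H$, and tends to zero in $C^{r-1}$. This proves (ii) and the estimate for $\tilde g-g$.
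\end{proof}

\begin{proposition}\label{prop:two}
Under the hypothesis of Lemma~\ref{lem:two}, a piecewise $C^r$ map of the form \eqref{eq:H} realizes $(\rho;s,-s)$. If $\rho$ is Liouville, a piecewise $C^\infty$ map does.
\end{proposition}

\begin{proof}
Iterate Lemma~\ref{lem:two} so that \eqref{eq:cauchy} holds and $\|g_{i+1}-g_i\|_{C^{r-1}}\le2^{-i}$. In the Liouville case use $r=i+1$ at step $i$. As in Proposition~\ref{prop:PL}, arrange that $N_i\rho$ converges to a point $\beta$ outside the trajectory of $0$. In the limit, $\log T'=s\one_{[0,H(\beta))}+g$ with $g\in C^{r-1}$, respectively $g\in C^\infty$.
\end{proof}

These examples cover all possible cases.

\begin{theorem}\label{th:main}
Let $\rho$ be irrational and let $s_1,\dots,s_m$ be non-zero real numbers.
\begin{itemize}
\item[\rm(a)] Let $\rho$ be of bounded type. A piecewise $C^2$ map realizing $(\rho;s_1,\dots,s_m)$ exists if and only if $\sum s_j=0$ and any two indices are separated by a balanced set. It can then be chosen piecewise linear.
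\item[\rm(b)] Let $\rho$ be of unbounded type. Such a map exists if and only if $\sum s_j=0$. It can be chosen piecewise linear if and only if, in addition, $m\ge3$.
\end{itemize}
In every case of existence, the derivatives of $\phi$ and $\phi^{-1}$ can be made to lie in $L^p$ for all $p<\infty$. The conditions for existence remain necessary if $\log T'$ is only absolutely continuous between the breaks.
\end{theorem}

\begin{theorem}\label{th:two}
Let $s\ne0$. If $r\ge2$ is an integer and $\liminf q_n^{r-1}\Delta_n=0$, then a piecewise $C^r$ map realizes $(\rho;s,-s)$. For Liouville $\rho$, a piecewise $C^\infty$ map does. If $a_n=O(n^2)$, then no piecewise $C^{2+\eps}$ map does, for any $\eps>0$. In particular, for almost every $\rho$ two breaks can be realized in $C^2$ and cannot be realized in $C^{2+\eps}$.
\end{theorem}

Now let $T$ be any map of the Denjoy class, and put $\psi=\log T'\circ\phi^{-1}$. This function has bounded variation and zero mean (see Subsection~3.1). For $n\ge2$, call the integers $\pm lq_n$ with $1\le l\le a_{n+1}$ \emph{resonant of level $n$}. They satisfy $q_n\le|k|<q_{n+1}$ and $\|k\rho\|=l\Delta_n$. Let $U_n$ be the $1/q_n$-periodic function defined by
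$$
U_n'(x)=\frac1{\theta_n}\sum_{i=0}^{q_n-1}\psi\Bigl(x+\frac i{q_n}\Bigr),\qquad\int_0^1U_n=0 .
$$

\begin{theorem}\label{th:crit}
Let $T$ be of the Denjoy class, with irrational rotation number $\rho$. Then $\mu$ is equivalent to $\ell$ if both
\begin{equation}\tag{A}
\sum_{k\ne0\ \text{\rm non-resonant}}\frac{|\hat\psi(k)|^2}{\|k\rho\|^2}<\infty
\end{equation}
and
\begin{equation}\tag{B}
\sum_{n\ge2}\left(1-\frac{\bigl(\int_0^1e^{U_n/2}\bigr)^2}{\int_0^1e^{U_n}}\right)<\infty .
\end{equation}
If either condition fails, $\mu$ is singular.
\end{theorem}

If $T$ is piecewise linear with jumps $s_j$ at the points $\phi^{-1}(\beta_j)$, then $\psi=\sum s_jS(\cdot-\beta_j)$. In that case
$$
\hat\psi(k)=\frac1{2\pi ik}\sum_js_j\e(-k\beta_j),\qquad U_n(x)=\frac1{2q_n\theta_n}\sum_js_jx_j(1-x_j),
$$
where $x_j=\{q_n(x-\beta_j)\}$.

\section{Proof Of The Claims}

\subsection{Distortion Basics}

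Take $\psi$ right-continuous. Let $V=\Var\psi$, let $\psi_N$, $N\in\Z$, be its Birkhoff sums over $R$, and put $\nu=\phi_*\ell$. Then
\begin{equation}\label{eq:conf}
\nu(E+N\rho)=\int_Ee^{\psi_N}\,d\nu .
\end{equation}
Since $\int e^{\psi_{q_n}}d\nu=1$ and $|\psi_{q_n}-q_n\int\psi|\le V$, the mean of $\psi$ is zero. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $V$, the sign $\asymp$ means comparability up to such constants, and $n$ is large. We write $|J|$ for the length of an arc $J$.

\begin{lemma}\label{lem:dist}
\begin{itemize}
\item[\rm(a)] If $|J|\le20/q_n$ and $0\le N\le q_n$, then $\Var_J\psi_N\le C$.
\item[\rm(b)] Two intersecting closed arcs with lengths in $[1/q_n,20/q_n]$ have comparable $\nu$-measures.
\item[\rm(c)] We have $|U_n'|\le V/\Delta_n$. If $|l\theta_n|\le2/q_n$, then
$$
|\psi_{lq_n}(x)-U_n(x+l\theta_n)+U_n(x)|\le C .
$$
\end{itemize}
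\end{lemma}

\begin{proof}
(a) The arcs $J+i\rho$, $0\le i<q_n$, overlap with bounded multiplicity.

(b) Each arc is covered by translates of the other by $l\theta_{n-1}$ with $|l|\le C$, and $|\psi_{lq_{n-1}}|\le|l|V$.

(c) The first bound is the Denjoy--Koksma inequality. For the second, the cocycle identity allows us to take $l>0$. Then
$$
\psi_{lq_n}(x)=\sum_{0\le j<q_n}\ \sum_{0\le i<l}\psi\bigl(x+jp_n/q_n+(i+j/q_n)\theta_n\bigr).
$$
The inner sum is a Riemann sum for $\theta_n^{-1}\int_0^{l\theta_n}\psi(x+jp_n/q_n+y)\,dy$. Its error is at most the variation of $\psi$ on the arc of integration, and these $q_n$ arcs overlap with bounded multiplicity.
\end{proof}

Fix a point $x_0$ and let $J_0=[x_0-5/q_n,x_0+5/q_n]$. For each arc $J$ with $|J|\le2/q_n$ choose $0\le N(J)<q_n$ with $J-N(J)\rho\subset J_0$. By Lemma~\ref{lem:dist},
\begin{equation}\label{eq:transport}
\nu(J)\asymp e^{\psi_{N(J)}(x_0)}\,\nu(J_0)\qquad\text{if }1/q_n\le|J|\le2/q_n .
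\end{equation}
Let $\D_n$ be the partition of the circle into dyadic arcs of length in $(1/q_n,2/q_n]$.

Only \eqref{eq:conf} was used to prove \eqref{eq:transport}. Hence any two probability measures satisfying \eqref{eq:conf} are comparable on all arcs of all $\D_n$, and so are equivalent. The absolutely continuous part of $\nu$ also satisfies \eqref{eq:conf}. If it is non-zero, its density is positive a.e.\ by the ergodicity of $R$. We obtain a dichotomy: either $\nu$ and $\mu$ are both singular, or both are equivalent to $\ell$. In the second case $u=\log(d\nu/d\ell)$ solves
\begin{equation}\label{eq:cob}
\psi=u\circ R-u\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:conc}
Let $u$ be any measurable solution of \eqref{eq:cob}. Take for $x_0$ a point of approximate continuity of $u$, and put $u_J=u(x_0)+\psi_{N(J)}(x_0)$. Then the proportion of points of $J$ at which $|u-u_J|>C$ tends to zero as $n\to\infty$, uniformly over arcs with $1/(2q_n)\le|J|\le2/q_n$.
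\end{lemma}

\begin{proof}
The proportion of $J_0$ on which $|u-u(x_0)|>1$ tends to zero. Now use $u(x+N\rho)=u(x)+\psi_N(x)$ and Lemma~\ref{lem:dist}(a).
\end{proof}

The $n$th term of (B) equals $\min_{b\in\R}\int(1-e^{(U_n-b)/2})^2$. Also, $(1-e^{t/2})^2\asymp\min(1,t^2)+e^t\one_{\{t>1\}}$. Therefore (B) holds if and only if, for some constants $c_n$, both
\begin{equation}\tag{B1}
\sum_nD_n<\infty,\qquad D_n=\int\min\bigl(1,(U_n-c_n)^2\bigr),
\end{equation}
and
\begin{equation}\tag{B2}
\sum_n\eta_n<\infty,\qquad\eta_n=\int_{\{U_n-c_n>1\}}e^{U_n-c_n}.
\end{equation}

\subsection{Measurable Solutions}

Put $\tau(k)=q_n$ if $k$ is resonant of level $n$, and $\tau(k)=1/\|k\rho\|$ for all other $k\ne0$.

\begin{proposition}\label{prop:cob}
Equation \eqref{eq:cob} has a measurable solution if and only if {\rm(A)} holds and {\rm(B1)} holds for some constants $c_n$. In that case
\begin{equation}\label{eq:Sigma}
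\sum_{k\ne0}\tau(k)^2|\hat\psi(k)|^2<\infty .
\end{equation}
\end{proposition}

Note that $\hat U_n(k)=q_n\hat\psi(k)/(2\pi ik\theta_n)$ for non-zero multiples $k$ of $q_n$, and that $\hat U_n(k)=0$ for all other $k$. If $k$ is resonant of level $n$, then
\begin{equation}\label{eq:denom}
\frac1{\e(k\rho)-1}=\frac{q_n}{2\pi ik\theta_n}+O(1).
\end{equation}

\begin{proof}[Proof of sufficiency]
For $|y|\le\Delta_n$ we have $|U_n(x+y)-U_n(x)|\le V$. Hence $\|U_n(\cdot+y)-U_n\|_2^2\le CD_n$. Averaging over $y$ gives
\begin{equation}\label{eq:Dn}
\sum_k|\hat U_n(k)|^2\min(1,|k|\Delta_n)^2\le CD_n .
\end{equation}
Let $P_n$ be the part of the formal series $\sum\hat\psi(k)\e(kx)/(\e(k\rho)-1)$ that is resonant of level $n$. By \eqref{eq:denom} and \eqref{eq:Dn},
$$
\|P_n-U_n\|_2^2\le CD_n,\qquad\|P_n'\|_2^2\le Cq_{n+1}^2D_n .
$$
Truncate $P_n-c_n$ at the levels $\pm1$, subtract the mean, and call the result $G_n$. It is $1/q_n$-periodic, with $\|G_n\|_2^2\le CD_n$ and $\|G_n'\|_2^2\le Cq_{n+1}^2D_n$. For $n<n'$, the spectrum of $G_{n'}$ lies in $|k|\ge q_{n'}$, so
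$$
\Bigl|\int G_nG_{n'}\Bigr|\le C\frac{q_{n+1}}{q_{n'}}\sqrt{D_nD_{n'}} .
$$
Thus $\sum G_n$ converges in $L^2$.

The difference $P_n-G_n$ equals a constant $c_n'$ outside a set of measure at most $CD_n$. By the Borel--Cantelli lemma, $\sum(P_n-c_n')$ converges in measure. Add the non-resonant part of the formal series, which converges in $L^2$ by (A). The sum solves \eqref{eq:cob}.
\end{proof}

For the converse, let $u$ solve \eqref{eq:cob}. Let $A_\delta g(x)=\int_0^1g(x+\delta y)\,dy$. This operator multiplies $\hat g(k)$ by $M(k\delta)$, where $M(z)=\int_0^1\e(zy)\,dy$ and $|M(z)|=|\sin\pi z|/|\pi z|$.

Put $f=e^{itu}$. By Lemmas~\ref{lem:dist}(a) and~\ref{lem:conc}, there is $t_0>0$, depending only on $V$, with the following property. For all large $n$, all $0<t\le t_0$ and all
\begin{equation}\label{eq:range}
1/(2q_n)\le\delta\le2/q_n,\qquad0\le N\le q_n,
\end{equation}
we have $|A_\delta f|\ge\frac12$ everywhere and $t\Var_{[x,x+\delta]}\psi_N\le1$. Define
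$$
\kappa_\delta(x)^2=\sum_{j\ne0}|j|^{-1/2}\Bigl|\int_0^1f(x+\delta y)\e(-jy)\,dy\Bigr|^2 .
$$

\begin{lemma}\label{lem:key}
For these $n$ and $t$, and under \eqref{eq:range},
$$
\bigl|A_\delta f(x+N\rho)-e^{itA_\delta\psi_N(x)}A_\delta f(x)\bigr|\le C\bigl(\kappa_\delta(x)+\kappa_\delta(x+N\rho)\bigr).
$$
Moreover, $\sum_n\|\kappa_{\delta_n}\|_2^2\le C$ for any choice of $\delta_n\in[1/(2q_n),2/q_n]$.
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle$ for the mean over $[x,x+\delta]$. Let $g=e^{it\psi_N}$ and $f_1=f(\cdot+N\rho)$, so that $f_1=gf$ and $f=\bar gf_1$. The Fourier coefficients of $g$ on this arc are $O(1/|j|)$. Parseval's identity and the Cauchy--Schwarz inequality give
$$
\langle f_1\rangle=\langle g\rangle\langle f\rangle+O(\kappa_\delta(x)),\qquad
\langle f\rangle=\overline{\langle g\rangle}\langle f_1\rangle+O(\kappa_\delta(x+N\rho)).
$$
Since $|\langle f\rangle|\ge\frac12$, it follows that $1-|\langle g\rangle|^2\le C(\kappa_\delta(x)+\kappa_\delta(x+N\rho))$.

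The oscillation of $t\psi_N$ on the arc is at most $1$, so its variance there is comparable to $1-|\langle g\rangle|^2$. By Taylor's formula, that variance also bounds $|\langle g\rangle-e^{it\langle\psi_N\rangle}|$. The first assertion follows.

For the second, we have $\|\kappa_\delta\|_2^2=\sum_k|\hat f(k)|^2\sum_{j\ne0}|j|^{-1/2}|M(k\delta-j)|^2$, and
$$
\sum_{j\ne0}|j|^{-1/2}|M(z-j)|^2\le C\min(z^2,|z|^{-1/2}).
$$
For $|z|\le\frac12$ this is clear. For larger $z$, split the sum at $|j|=|z|/2$ and use $\sum_j|M(z-j)|^2=1$. The right side has a bounded sum over $z=k\delta_n$, and $\|f\|_2=1$.
\end{proof}

\begin{proof}[Proof of necessity]
Put $\delta=2/q_n$ and $\delta'=1/(2q_{n+1})$. Let
$$
w_n(k)=\min\bigl(1,\,|k|/q_n,\,q_{n+1}/|k|\bigr),
$$
and note that $\sum_nw_n(k)^2\le C$ for every $k$.

\underline{Step 1:} proof of \eqref{eq:Sigma}, which includes (A). Take $t=t_0$ and $B_n=A_{\delta'}-A_\delta$. The multiplier of $B_n$ is at most $Cw_n(k)$ in modulus, so $\sum_n\|B_nf\|_2^2\le C$. For $N\le q_n$, subtract the inequalities of Lemma~\ref{lem:key} for $\delta$ and for $\delta'$ (the latter at level $n+1$). Since $|A_\delta f|\ge\frac12$ and $t|B_n\psi_N|\le1$, we get
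$$
\|B_n\psi_N\|_2\le C\bigl(\|B_nf\|_2+\|\kappa_\delta\|_2+\|\kappa_{\delta'}\|_2\bigr).
$$
The right side is square-summable in $n$.

For $q_n/2\le|k|\le q_{n+1}$, the multiplier of $B_n$ is at least $2/\pi-1/\pi$ in modulus. We also have the elementary bound
$$
\frac1{q_n}\sum_{N=1}^{q_n}\Bigl|\frac{\e(kN\rho)-1}{\e(k\rho)-1}\Bigr|^2\ge c\min\bigl(q_n,\|k\rho\|^{-1}\bigr)^2 .
$$
Averaging over $N$ therefore yields
$$
\sum_n\ \sum_{q_n/2\le|k|\le q_{n+1}}|\hat\psi(k)|^2\min\bigl(q_n,\|k\rho\|^{-1}\bigr)^2<\infty .
$$
Let $q_n\le|k|<q_{n+1}$. If $k$ is resonant, the minimum at level $n$ is $q_n$. If it is non-resonant and $|k|<q_{n+1}/2$, then $\|k\rho\|\ge(1-|k|\Delta_n)/q_n\ge1/(2q_n)$, and we again use level $n$. In the remaining case $\|k\rho\|\ge1/(2q_{n+1})$, and we use level $n+1$. Each time the minimum is at least $\tau(k)/2$. This proves \eqref{eq:Sigma}.

\underline{Step 2:} proof of (B1). Let $y_n$ be arbitrary real numbers. Since $1/q_n\le(a_{n+1}+2)\Delta_n$, we may change $y_n$ by a multiple of $1/q_n$ so that $|y_n-l_n\theta_n|\le2\Delta_n$ for some $0\le l_n\le a_{n+1}$. Put $W_n=A_{\delta'}\psi_{l_nq_n}$. Lemma~\ref{lem:key} at level $n+1$ gives
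$$
\|e^{itW_n}-1\|_2\le C\|A_{\delta'}f(\cdot+l_n\theta_n)-A_{\delta'}f\|_2+C\|\kappa_{\delta'}\|_2 .
$$
The multiplier in the first term on the right is at most $Cw_n(k)$. So the squares have a bounded sum over large $n$, uniformly in $t\in(0,t_0]$. Integrating over $t$, we obtain
\begin{equation}\label{eq:W}
\sum_n\int\min(1,W_n^2)<\infty .
\end{equation}

The Fourier coefficients of $W_n$ and of $U_n(\cdot+y_n)-U_n$ are $X_n(k)\hat\psi(k)$ and $Y_n(k)\hat\psi(k)$, where
$$
X_n(k)=M(k\delta')\frac{\e(kl_n\theta_n)-1}{\e(k\rho)-1},\qquad
Y_n(k)=\one_{\{q_n\mid k\}}\frac{q_n(\e(ky_n)-1)}{2\pi ik\theta_n}.
$$
We claim that
\begin{equation}\label{eq:XY}
\sum_n|X_n(k)-Y_n(k)|^2\le C\tau(k)^2 .
\end{equation}
If $k$ is resonant of level $n$, use \eqref{eq:denom} together with $M(k\delta')=1+O(|k|\Delta_n)$ and $\e(ky_n)=\e(kl_n\theta_n)+O(|k|\Delta_n)$. They give $|X_n(k)-Y_n(k)|\le Cq_n=C\tau(k)$. For all other $n$ we estimate $X_n$ and $Y_n$ separately.

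We have $|X_n(k)|\le Cw_n(k)/\|k\rho\|$, which suffices for non-resonant $k$. If $k$ is resonant of level $n'$, this bound is at most $Cq_{n'}q_{n'+1}/q_n$ for $n>n'$. For $n<n'$ we use $|X_n(k)|\le l_nq_n\le q_{n+1}$. Both bounds have sum of squares at most $Cq_{n'}^2$.

If $Y_n(k)\ne0$ and $k$ is not resonant of level $n$, then $q_n\mid k$ and $|k|\ge q_{n+1}$. Hence
$$
|Y_n(k)|\le\frac{q_n}{|k|\Delta_n}\le\min\bigl(\|k\rho\|^{-1},2q_n\bigr)\le2\tau(k).
$$
The second expression here grows geometrically with $n$, so the sum of squares is at most $C\tau(k)^2$. This proves \eqref{eq:XY}.

By \eqref{eq:Sigma}, \eqref{eq:W} and \eqref{eq:XY}, the series $\sum_n\int\min(1,(U_n(x+y_n)-U_n(x))^2)\,dx$ converges. Choose each $y_n$ to maximize its term. It follows that $\sum_n\iint\min(1,(U_n(x)-U_n(x'))^2)\,dx\,dx'<\infty$. Thus (B1) holds with $c_n=U_n(x_n')$ for suitable points $x_n'$.
\end{proof}

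\subsection{Absolute Continuity}

\begin{proposition}\label{prop:int}
Suppose that \eqref{eq:cob} has a measurable solution $u$, and let $c_n$ satisfy {\rm(B1)}. Then $\nu$ is singular if and only if {\rm(B2)} fails.
\end{proposition}

\begin{proof}
Let $h_n=\nu(J)/|J|$ on each $J\in\D_n$. By Lemma~\ref{lem:dist}(c), the oscillation of $U_n$ on an arc of $\D_{n+1}$ is at most a constant $C_0$.

Let $I,I'\in\D_{n+1}$ lie in the same $J\in\D_n$, and let $x\in I$. Since $|I'|>\Delta_n$, some point $x'=x+l\theta_n$ with $|l\theta_n|\le2/q_n$ lies in $I'$. Lemma~\ref{lem:dist}(b),(c) gives
$$
\nu(I')\asymp\nu(I+l\theta_n)\asymp e^{U_n(x')-U_n(x)}\nu(I).
$$
We sum over $I'$, noting that $J$ contains between one and two periods of $U_n$. By (B1), $\int e^{U_n-c_n}\asymp1+\eta_n$ for large $n$. The result is
\begin{equation}\label{eq:ratio}
h_{n+1}\asymp h_n\,\frac{e^{U_n-c_n}}{1+\eta_n}.
\end{equation}

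Let $E_n$ be the union of the arcs of $\D_{n+1}$ contained in $\{U_n-c_n>1\}$. It contains $\{U_n-c_n>1+C_0\}$, and $\ell(E_n)\le D_n$. By \eqref{eq:ratio}, we have $h_{n+1}\le Ch_n$ outside $E_n$, and
\begin{equation}\label{eq:En}
c\,\frac{\eta_n-CD_n}{1+\eta_n}\le\frac{\nu(E_n\cap J)}{\nu(J)}\le C\eta_n\qquad(J\in\D_n).
\end{equation}

Suppose $\sum\eta_n=\infty$. The lower bounds in \eqref{eq:En} then have an infinite sum, so $\nu$-almost every point lies in infinitely many $E_n$. But $\ell$-almost every point lies in only finitely many. Hence $\nu$ is singular.

Now suppose that $\sum\eta_n<\infty$ and that $\nu$ is nevertheless singular. Then $h_n\to0$ $\ell$-a.e.\ and $h_n\to\infty$ $\nu$-a.e. Put $\gamma_n=u(x_0)-\log(q_n\nu(J_0))$. By \eqref{eq:transport} and Lemma~\ref{lem:conc}, at every point $x$ of approximate continuity of $u$ we have
\begin{equation}\label{eq:gamma}
|\log h_n(x)+\gamma_n-u(x)|\le C_1\quad\text{for all large }n,
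\end{equation}
where $C_1$ depends only on $V$. In particular, $\gamma_n\to+\infty$.

Given $\eps>0$, we can therefore choose $n_0$ such that $\gamma_n\ge\gamma_{n_0}$ for all $n\ge n_0$, $\sum_{n\ge n_0}\eta_n<\eps$, and \eqref{eq:gamma} holds for all $n\ge n_0$ on a set $\Theta$ with $\ell(\Theta)>1-\eps$. Some $J\in\D_{n_0}$ has $\ell(J\setminus\Theta)<\eps|J|$. On $J\cap\Theta$ we have
$$
h_n\le L:=e^{2C_1}\nu(J)/|J|\qquad(n\ge n_0).
$$

Consider the arcs $I\subset J$, $I\in\D_{n+1}$, $n\ge n_0$, on which the sequence $h_{n_0},h_{n_0+1},\dots$ exceeds $L$ for the first time at $h_{n+1}$. They are disjoint, they miss $\Theta$, and they cover $\nu$-almost all of $J$. Each of them either lies in $E_n$ or satisfies $\nu(I)\le CL|I|$. By \eqref{eq:En},
$$
\nu(J)\le\sum_{n\ge n_0}\nu(E_n\cap J)+CL\eps|J|\le C\eps\,\nu(J).
$$
This is impossible for small $\eps$.
\end{proof}

\subsection{Conclusions}

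\begin{proof}[Proof of Theorem~\ref{th:crit}]
If $\mu$ is not singular, then \eqref{eq:cob} has a solution. Proposition~\ref{prop:cob} gives (A) and (B1), and Proposition~\ref{prop:int} gives (B2). Conversely, (A) and (B) give a solution by Proposition~\ref{prop:cob}, and then $\nu$ is not singular by Proposition~\ref{prop:int}. The dichotomy of Subsection~3.1 completes the proof.
\end{proof}

We need one known arithmetic fact; compare \cite[Section~2.1]{CP}.

\begin{lemma}\label{lem:arith}
If $a_{n+1}\|q_n\beta\|\to0$, then $\beta\in\Z\rho+\Z$.
\end{lemma}

\begin{proof}
Let $x_n\equiv q_n\beta\pmod1$ with $|x_n|\le\frac12$. The integer $x_{n+1}-a_{n+1}x_n-x_{n-1}$ tends to zero, so it eventually vanishes. Thus $x_n$ is eventually a linear combination of $q_n$ and $\theta_n$. Being bounded, it equals $b\theta_n$ for some real $b$. So $q_n(\beta-b\rho)+bp_n\in\Z$ for two consecutive $n$. Since $p_nq_{n+1}-p_{n+1}q_n=\pm1$, both $b$ and $\beta-b\rho$ are integers.
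\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Existence and regularity follow from Propositions~\ref{prop:PL} and~\ref{prop:two}. For necessity, let $T$ realize the data, with $\log T'$ absolutely continuous between the breaks. Let $\beta_j$ be the images of the breaks under $\phi$, and put $F=(\log T')'\circ\phi^{-1}\in L^1(\nu)$. Then
\begin{equation}\label{eq:dpsi}
2\pi ik\hat\psi(k)=\sum_js_j\e(-k\beta_j)+\int\e(-kx)F\,d\nu .
\end{equation}
Since $\nu\ll\ell$, the integral tends to zero as $|k|\to\infty$.

1. Fix integers $(b,b')\ne(0,0)$, and put $k=bq_n+b'q_{n-1}$ and $L=|b|+|b'|$. For large $n$ we have $0<|k|\le Lq_n$ and $\|k\rho\|\le L\Delta_{n-1}$; in particular $|k|\to\infty$. If $k$ is non-resonant, then $\tau(k)\ge|k|/L^2$. If $|k|=lq_{n'}$ is resonant, then $l\le L$: use the bound on $|k|$ when $n'\ge n$, and the bound on $\|k\rho\|$ when $n'<n$. In that case $\tau(k)\ge|k|/L$. So \eqref{eq:Sigma} and \eqref{eq:dpsi} imply
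$$
\sum_js_j\,\e(-bq_n\beta_j-b'q_{n-1}\beta_j)\to0 .
$$
Take any subsequence along which each point $(q_n\beta_j,q_{n-1}\beta_j)$ converges to some $z_j\in\T^2$. All non-trivial Fourier coefficients of the atomic measure $\sum s_j\delta_{z_j}$ vanish, so this measure is zero. Hence $\sum s_j=0$, and each set $\{j:z_j=z\}$ is balanced.

2. Suppose that no balanced set separates $j$ and $j'$. Then $z_j=z_{j'}$ for every such subsequence, so $\|q_n(\beta_j-\beta_{j'})\|\to0$. If $\rho$ is of bounded type, Lemma~\ref{lem:arith} puts the two breaks on one trajectory, a contradiction. This proves (a).

3. It remains to exclude piecewise linear maps with $m=2$. This is Herman's theorem, and we derive it here for later use. Put $\beta=\beta_2-\beta_1$ and $y=\{q_n\beta\}$. Over one period, $U_n$ increases linearly and then decreases linearly. Its values are uniformly distributed on an interval of length
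$$
\frac{|s_1|\,y(1-y)}{q_n\Delta_n}\ge\tfrac12|s_1|\,a_{n+1}\|q_n\beta\| .
$$
By (B1), $U_n-c_n\to0$ in measure, so this length tends to zero. Lemma~\ref{lem:arith} again gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Existence is Proposition~\ref{prop:two}, and almost every $\rho$ has unbounded partial quotients with $a_n=O(n^2)$. Suppose that $a_n=O(n^2)$ and that a piecewise $C^{2+\eps}$ map realizes $(\rho;s,-s)$. In this proof constants may depend on $T$.

Write $\psi=\psi^0+\psi^1$, where $\psi^0=sS(\cdot-\beta_1)-sS(\cdot-\beta_2)$, and split $U_n=U_n^0+U_n^1$ accordingly. Then $d\psi^1=F\,d\nu$ and $\int F\,d\nu=0$. If $\|U_n^1\|_\infty\to0$, part~3 of the previous proof applies to $U_n^0$ and gives a contradiction. The function $\theta_n(U_n^1)'$ has zero mean. Its increments are the integrals $\int_EF\,d\nu$, where $E$ is the union of the translates of an arc of length at most $1/q_n$ by all multiples of $1/q_n$. Since $1/(q_n\Delta_n)=O(n^2)$, it suffices to prove that, uniformly in $E$,
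\begin{equation}\label{eq:mix}
\Bigl|\int_EF\,d\nu\Bigr|\le Ce^{-c\sqrt n}.
\end{equation}
We use a mixing argument of the kind found in \cite{SK}.

By Lemma~\ref{lem:dist}(b), an arc of length $8/q_i$ carries at most a fixed fraction, less than one, of the $\nu$-measure of any arc of length $8/q_{i-4}$ that contains it. Iterating, we find $\lambda<1$ such that
\begin{equation}\label{eq:geom}
\nu(I)\le C\lambda^K\nu(J)\quad\text{if }I\cap J\ne\emptyset,\ \ |I|\le8/q_{l+K},\ \ 1/q_l\le|J|\le8/q_l .
\end{equation}
Let $K=\lfloor\sqrt n\rfloor$, and let $\delta_l$ be the power of two in $(4/q_l,8/q_l]$. Let $\omega_l$ be the oscillation of $Q(J)=\nu(E\cap J)/\nu(J)$ over all arcs of length $\delta_l$.

Take $n/4\le l\le n/2$ and two such arcs $J,J'$. Choose $0\le N<q_l$ so that $J''=J'-N\rho$ overlaps $J$ in an arc of length at least $2/q_l$. By \eqref{eq:conf}, $Q(J')$ is the measure of $E-N\rho$ for the probability measure on $J''$ proportional to $e^{\psi_N}\nu$. The set $E-N\rho$ is $E$ shifted by at most $q_l\Delta_n/q_n\le C2^{-n/4}/q_n$. This is less than $1/q_{n+K}$, because $q_{n+K}/q_n\le(Cn^2)^K$. By \eqref{eq:geom} at level $n$ and Lemma~\ref{lem:dist}(a), replacing $E-N\rho$ by $E$ causes an error $O(\lambda^K)$.

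Now cut $J$ and $J''$ into dyadic arcs $I$ of length $\delta_{l+K}$. Discard the incomplete arcs at the ends, and replace $e^{\psi_N}$ by its $\nu$-mean on each $I$. By \eqref{eq:geom} and Lemma~\ref{lem:dist}(a), the error is again $O(\lambda^K)$. Up to these errors, $Q(J)$ and $Q(J')$ are convex combinations of the numbers $Q(I)$, with weights comparable to $\nu(I)/\nu(J)$. By Lemma~\ref{lem:dist}(b), applied to $J\cap J''$, the two systems of weights have a common part of mass at least $c$. Hence
$$
\omega_l\le(1-c)\,\omega_{l+K}+C\lambda^K .
$$
Iterating about $\sqrt n/4$ times gives $\omega_{l_0}\le Ce^{-c\sqrt n}$ for $l_0=\lceil n/4\rceil$.

Finally, each dyadic arc $J$ of length $\delta_{l_0}$ has $\ell(\phi^{-1}J)=\nu(J)\le C\lambda^{l_0}$. So the bounded function $F$ oscillates by an exponentially small amount on each such arc, apart from those containing $\beta_1$ or $\beta_2$. Summing over the arcs and using $\int F\,d\nu=0$, we obtain \eqref{eq:mix}.
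\end{proof}

\begin{remark}
For $\rho$ of bounded type, Theorem~\ref{th:crit} reduces to
$$
\mu\ll\ell\iff\sum_{k\ne0}\frac{|\hat\psi(k)|^2}{\|k\rho\|^2}<\infty .
$$
Necessity follows from \eqref{eq:Sigma}, since $\tau(k)$ is now comparable to $1/\|k\rho\|$. For sufficiency, note that the $U_n$ are uniformly bounded and that the series dominates a constant multiple of $\sum_n\|U_n\|_2^2$. This condition replaces the bounded type statement of \cite{AM}.
\end{remark}

\begin{remark}
The regularity in Theorem~\ref{th:main} cannot be raised to $p=\infty$ for both $\phi$ and $\phi^{-1}$. Suppose that $u$ in \eqref{eq:cob} is bounded. Let $u^+$ and $u^-$ be its essential upper limits from the right and from the left, and put $d=u^+-u^-$. Then $d(x+\rho)-d(x)$ is the jump of $\psi$ at $x$. So $d$ equals a constant $d_0\ne0$ on one half of the trajectory of $\beta_1$, which is dense. Say $d_0>0$. Just to the left of any $x$ there is then a point $x'$ with $u^-(x')\le u^-(x)-d_0/2$, and repeating this contradicts boundedness.

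On the other hand, $\phi$ alone can be Lipschitz in the four-break example. There the function \eqref{eq:v} is, up to a small constant, $\pm s$ times a sum of indicators of arcs. The sign can be chosen through the parity of $n$, and so $u$ can be kept bounded below.
\end{remark}

\begin{remark}
For two breaks, Theorem~\ref{th:two} identifies the best smoothness for almost every $\rho$ and for all Liouville $\rho$. For Diophantine numbers that do not satisfy $a_n=O(n^2)$ it gives only a lower bound, and we do not know whether that bound is sharp.
\end{remark}

\end{document}
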